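\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{\textsf{The equivariant Ehrhart theory of the permutahedron\\ under arbitrary permutation groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Stapledon's conjecture on equivariant $H^*$-series for the permutahedron under every subgroup of the symmetric group. Its three conditions hold exactly when each involution in the group has at most one fixed point. We also prove that polynomiality and effectiveness are equivalent for every lattice zonotope with the same normal fan, under every group of coordinate permutations. For general zonotopes they are not: we give a smooth counterexample, which is a face of a permutahedron.
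\end{abstract}

\section{Introduction}

When a finite group $G$ preserves a lattice polytope $P$, it permutes the lattice points of each dilate $tP$. Stapledon \cite{Sta11} collected these permutation characters in the \emph{equivariant $H^*$-series}, which refines the $h^*$-polynomial of $P$. Unlike the $h^*$-polynomial, it can have infinitely many terms and negative multiplicities. He conjectured that these two defects always occur together, and that both are absent exactly when the toric variety of $P$ has an invariant non-degenerate hypersurface.

Ardila, Supina, and Vindas-Mel\'endez \cite{ASV} confirmed this for the permutahedron $\Pi_n$ under the full symmetric group $S_n$. There the series is a polynomial only for $n\le 3$, so the positive part of the conjecture concerns three polytopes. Under subgroups of $S_n$, polynomial series occur in every dimension. Elia, Kim, and Supina \cite{EKS} proved polynomiality for the cyclic group generated by an $n$-cycle, and effectiveness when $n$ is prime. Their result on hypersurfaces in the prime case was repaired and generalized by Stapledon \cite{Sta23}.

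For arbitrary polytopes the conjecture is now known to fail. Santos and Stapledon found an action on the $3$-cube with an effective series but no invariant non-degenerate hypersurface \cite[Theorem 1.2]{EKS}. Clarke \cite{Clarke} recently found two six-dimensional polytopes, each with eight vertices and a symmetry of order two, whose series are polynomial but not effective. It remains to find out which natural families satisfy the conjecture.

In this paper we settle the case of the permutahedron for all subgroups of $S_n$ at once. We extend the effectiveness statement to all lattice zonotopes with the same normal fan, and we show that it does not extend to all lattice zonotopes.

\subsection{The fixed polytopes of weighted permutahedra}

Let $n\geq 2$, and give each pair $\{i,j\}\subseteq[n]$ a positive integer weight $w_{ij}$. The \emph{weighted permutahedron} is the Minkowski sum
\[
\Pi_w=\sum_{i<j}w_{ij}[\be_i,\be_j]\subset\R^n.
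\]
Up to translation, these are all the lattice zonotopes with the normal fan of $\Pi_n$. When all weights are $1$ we get $\Pi_n-\one$, where $\one=(1,\dots,1)$. We call $\{i,j\}$ an \emph{odd pair} if $w_{ij}$ is odd.

Suppose that $\sigma\in S_n$ preserves $w$ and has cycles $\sigma_1,\dots,\sigma_m$ of lengths $\ell_1,\dots,\ell_m$. For $a\ne b$, let $w(a,b)$ be the total weight of the pairs joining $\sigma_a$ to $\sigma_b$. Call $\sigma_a$ \emph{marked} if $\ell_a$ is even and $\{i,\sigma^{\ell_a/2}(i)\}$ is an odd pair for $i\in\sigma_a$. Call a set partition $\pi$ of $[m]$ \emph{compatible} if in each block, among the cycles whose length has the smallest $2$-valuation in that block, an even number are marked. Put
\[
v_\pi=\prod_{B\in\pi}\Bigg(\frac{\gcd(\ell_a:a\in B)}{\prod_{a\in B}\ell_a}\sum_{T\text{ tree on }B}\ \prod_{\{a,b\}\in T}w(a,b)\Bigg).
\]

\begin{theorem}\label{thm:formula}
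The number of lattice points in the $t$-th dilate of the fixed polytope $\Pi_w^\sigma$ is $\sum_\pi v_\pi t^{m-|\pi|}$. The sum runs over all set partitions of $[m]$ when $t$ is even, and over the compatible ones when $t$ is odd.
\end{theorem}

For unit weights this is \cite[Theorem 1.1]{ASV}, and its proof is a direct adaptation of theirs. Formulas of this kind are known for graphic zonotopes \cite[Section 3.1]{EKS}; see also Moci \cite{Moci} for general zonotopes. We use it as a tool. The new content of the paper is in the results below.

\subsection{Equivariant Ehrhart theory}

Let $G$ act linearly on a lattice and preserve a lattice polytope $P$, and let $\rho$ be its action on the linear space parallel to $P$. Write $L_{P^g}(t)$ for the number of lattice points of $tP$ fixed by $g$. The series $H^*[z]=\sum_i H_i^*z^i$ is defined by
\begin{equation}\label{eq:def}
H^*[z](g)=(1-z)\det(I-z\rho(g))\sum_{t\ge0}L_{P^g}(t)z^t.
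\end{equation}
Each $H_i^*$ is a virtual character of $G$, and the series is \emph{effective} if each $H_i^*$ is the character of a representation. As in \cite{ASV,Sta23}, an \emph{invariant hypersurface} is one defined by a $G$-invariant polynomial.

\begin{conjecture}[{\cite[Conjecture 12.1]{Sta11}}]\label{conj}
The following are equivalent.
\begin{enumerate}[(i)]
\item There is a $G$-invariant non-degenerate hypersurface in the toric variety of $P$.
\item $H^*[z]$ is effective.
\item $H^*[z]$ is a polynomial.
\end{enumerate}
\end{conjecture}

Stapledon proved that (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii). Since \cite{Sta23}, the name \emph{Effectiveness Conjecture} refers to the implication (iii) $\Rightarrow$ (ii). Our main result is the following.

\begin{theorem}\label{thm:main}
Let $G$ be any subgroup of $S_n$ that preserves $w$. For $P=\Pi_w$, conditions (ii) and (iii) are both equivalent to:
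\begin{quote}
$(*)$\quad no element of $G$ interchanges the members of an odd pair and fixes two other indices.
\end{quote}
If all the weights have the same parity, then (i) is equivalent to them as well.
\end{theorem}

\begin{corollary}\label{cor:main}
Conjecture \ref{conj} holds for the permutahedron $\Pi_n$ under every subgroup $G\le S_n$. Its conditions are satisfied if and only if every involution in $G$ fixes at most one element of $[n]$.
\end{corollary}

The case $G=S_n$ is \cite[Theorem 1.2]{ASV}. One would like the same statement for all lattice zonotopes and all of their symmetries. Both converse implications fail in that generality, already very close to the permutahedron.

\begin{theorem}\label{thm:counter}\leavevmode
\begin{enumerate}[(a)]
\item The Effectiveness Conjecture fails for the smooth five-dimensional zonotope $\Pi_3\times\Pi_2\times\Pi_2\times\Pi_2$, a face of $\Pi_9$. For an action of $S_3\times S_3$, its series $H^*[z]$ is a polynomial and $H_2^*$ is not effective.
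\item There is a group of order $4$ of lattice symmetries of $\Pi_5$, not contained in $S_5$, for which (ii) holds and (i) fails.
\end{enumerate}
\end{theorem}

Clarke's polytopes are neither smooth nor zonotopes, and we know of no earlier counterexample to effectiveness with either property. Part (b) is a variant of the Santos--Stapledon phenomenon.

\subsection{Examples}

\begin{example}
The condition of Corollary \ref{cor:main} holds for every group of odd order, for every finite group in its regular action, for every Frobenius group, and for $\mathrm{PSL}_2(2^k)$ acting on the projective line. It holds for $S_n$ exactly when $n\le3$, and for the alternating group $A_n$ exactly when $n\le5$.
\end{example}

\begin{example}
The series of $\Pi_4$ under $S_4$ is not a polynomial, but its restriction to $A_4$ is. Let $\alpha$ be the sum of the two non-trivial linear characters of $A_4$, and let $\beta$ be the irreducible character of degree $3$. The values tabulated in \cite{ASV} give
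\[
H^*[z]=1+(4+3\alpha+8\beta)z+(6+5\alpha+13\beta)z^2+(1+\alpha+\beta)z^3,
\]
which is effective, as Corollary \ref{cor:main} requires.
\end{example}

\subsection{Organization}

Section \ref{sec:prelim} collects facts on zonotopes and on the permutahedral variety. Section \ref{sec:formula} proves Theorem \ref{thm:formula}. Section \ref{sec:series} treats polynomiality, effectiveness, and hypersurfaces in turn, and proves Theorem \ref{thm:main}. Section \ref{sec:counter} proves Theorem \ref{thm:counter} and lists what remains open.

\section{Preliminaries}\label{sec:prelim}

Until Section \ref{sec:counter}, $G\le S_n$ preserves $w$. It acts on vectors and polynomials by $g\be_i=\be_{g(i)}$ and $gx_i=x_{g(i)}$.

\subsection{Zonotopes}

For a linearly independent set $I\subset\Z^n$, let $\vol(I)$ be the index of $\Z I$ in $\Z^n\cap\R I$. We use the following extension of Stanley's formula for lattice zonotopes.

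\begin{proposition}[\cite{ABM}]\label{prop:zono}
Let $Z=\sum_{v\in A}[0,v]$ for a finite set $A\subset\Z^n$, and let $c\in\Q^n$. For a positive integer $t$,
\[
|t(c+Z)\cap\Z^n|=\sum_I\vol(I)\,t^{|I|},
\]
where $I$ runs over the linearly independent subsets of $A$ such that $tc+\R I$ meets $\Z^n$.
\end{proposition}

\subsection{The permutahedral variety}

The non-empty faces of $\Pi_w$ are indexed by the ordered set partitions $F=(B_1,\dots,B_k)$ of $[n]$:
\[
\Pi_F=\sum_{a<b}\ \sum_{i\in B_a,\,j\in B_b}w_{ij}\be_i\ +\ \sum_{a}\ \sum_{\{i,j\}\subseteq B_a}w_{ij}[\be_i,\be_j].
\]
The vertices of $\Pi_F$ correspond to the linear orders that refine $F$. We write $G_F$ for the subgroup of $G$ that preserves each block of $F$.

Let $R=\bigoplus_{t\geq0}R_t$ be the Ehrhart ring, where $R_t$ is spanned by the monomials $x^u$ with $u\in t\Pi_w\cap\Z^n$. For $f\in R_1$, let $f_F$ be the sum of the terms of $f$ with exponent in $\Pi_F$. The toric variety $X=\operatorname{Proj}R$ is the disjoint union of torus orbits $T_F$; see \cite{CLS}. A point $p\in T_F$ is represented by a vector $x\in(\C^*)^n$, unique up to rescaling each block. The value of $f$ at $p$ is $f(p)=f_F(x)$, which is defined up to a non-zero factor independent of $f$. We say that $p$ \emph{has $k$ blocks} if $F$ does. The points with one block form the open torus.

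The polynomial $f\in R_1$ is \emph{non-degenerate} if the vector
\[
Df=(x_1\,\partial f/\partial x_1,\dots,x_n\,\partial f/\partial x_n)\in R_1^n
\]
vanishes nowhere on $X$. A \emph{linear system of parameters} is a vector $\theta=(\theta_1,\dots,\theta_n)\in R_1^n$ that vanishes nowhere on $X$. It is \emph{equivariant} if $g\theta_i=\theta_{g(i)}$ for all $g$ and $i$, that is, if $\theta\in(R_1\otimes\C^n)^G$. In our setting, Stapledon's criterion reads as follows.

\begin{theorem}[{\cite[Theorem 1.4]{Sta23}}]\label{thm:lsop}
If $R$ has an equivariant linear system of parameters, then $H^*[z]$ is effective.
\end{theorem}

Indeed, $R$ is Cohen--Macaulay, so the Koszul complex identifies $H^*[z]$ with the graded character of $R/(\theta_1,\dots,\theta_n)$.

The next lemma lets us work on one face at a time. It is the reason we need all weights to be positive.

\begin{lemma}\label{lem:face}
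If $f\in R_1$ is supported on $\Pi_F$ and $g\in G\setminus G_F$, then $(gf)_F=0$.
\end{lemma}

\begin{proof}
The polynomial $gf$ is supported on $\Pi_{gF}$. If this face meets $\Pi_F$, then the two faces share a vertex. In that case $F$ and $gF$ cut one linear order into consecutive intervals of the same sizes, so $gF=F$.
\end{proof}

Let $\mathcal E_F$ be the set of odd pairs that lie inside a block of $F$, and put
\[
m_F=\prod_{a<b}\ \prod_{i\in B_a,\,j\in B_b}x_i^{w_{ij}}\ \cdot\ \prod_a\ \prod_{\{i,j\}\subseteq B_a}(x_ix_j)^{\lfloor w_{ij}/2\rfloor}.
\]
This monomial is $G_F$-invariant. If $f$ is supported on $\sum_{\{i,j\}\in\mathcal E_F}[\be_i,\be_j]$, then $m_Ff$ is supported on $\Pi_F$.

\subsection{General sections}

We need two standard facts from algebraic geometry. Given a linear map from a finite-dimensional vector space $V$ to $R_1^n$, the \emph{rank of $V$ at $p\in X$} is the dimension of the space of values $\{v(p):v\in V\}\subseteq\C^n$. The points where the rank is at most a given number form a closed set.

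\begin{lemma}\label{lem:generic}
Let $U\subseteq X$ be closed. Suppose that every irreducible closed $Y\subseteq U$ contains a point where the rank of $V$ exceeds $\dim Y$. Then a general $v\in V$ vanishes nowhere on $U$.
\end{lemma}

\begin{proof}
By hypothesis, each irreducible component of the set of points of $U$ of rank at most $r$ has dimension less than $r$. So the pairs $(v,p)$ with $v(p)=0$ and $p\in U$ of rank exactly $r$ form a set of dimension at most $(r-1)+(\dim V-r)$. The projections of these finitely many sets are not dense in $V$.
\end{proof}

For an irreducible closed $Y\subseteq X$, let $k(Y)$ be the number of blocks of a general point of $Y$.

\begin{lemma}\label{lem:deep}
$Y$ contains a point with at least $k(Y)+\dim Y$ blocks.
\end{lemma}

\begin{proof}
We use induction on $\dim Y$, the case of a point being clear. Let $T_F$ contain the general point of $Y$. Choose a lattice point $u$ in the relative interior of a dilate of $\Pi_F$. On the closure of $T_F$, the monomial $x^u$ is a section of an ample line bundle, and it vanishes exactly outside $T_F$. If $\dim Y>0$, its zero set in $Y$ therefore has a component $Y'$ of dimension $\dim Y-1$. Since $k(Y')\geq k(Y)+1$, the claim for $Y'$ implies the claim for $Y$.
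\end{proof}

Together, these lemmas reduce our existence problems to a comparison of the rank at each point with its number of blocks.

\subsection{Signs and fixed lattice points}

For a set $C$ of pairs, let $\Delta_C$ be the product of the $x_i-x_j$ over $\{i,j\}\in C$ with $i<j$.

\begin{lemma}\label{lem:sign}
If a permutation $g$ preserves $C$, then $g\Delta_C=(-1)^s\Delta_C$, where $s$ counts the $\langle g\rangle$-orbits in $C$ whose pairs have their members interchanged by a power of $g$.
\end{lemma}

\begin{proof}
An orbit of length $r$ containing $\{i,j\}$ contributes $\pm\prod_{h=0}^{r-1}(x_{g^h(i)}-x_{g^h(j)})$. The permutation $g$ sends each factor to the next one, and the last factor to plus or minus the first. The minus sign occurs exactly when $g^r$ interchanges $i$ and $j$, that is, when some power of $g$ does.
\end{proof}

\begin{lemma}\label{lem:fixedpoint}
If $n$ is odd, then $G$ fixes a lattice point of $\Pi_w$.
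\end{lemma}

\begin{proof}
Some orbit $O$ of $G$ on $[n]$ has odd size. Put $d_i=\sum_{j\ne i}w_{ij}$ and $J=\{i\notin O:d_i\text{ is odd}\}$. The point
\[
u=\frac12\sum_i d_i\be_i+\frac12\sum_{i\in J,\,j\in O}(\be_i-\be_j)
\]
is fixed by $G$. It lies in $\Pi_w$, because the segment $w_{ij}[\be_i,\be_j]$ contains its midpoint and the points obtained from it by adding $\pm\frac12(\be_i-\be_j)$. The coordinates of $u$ outside $O$ are integers. Those in $O$ have a common value $y\in\frac12\Z$. The sum of all coordinates is an integer, so $|O|y\in\Z$, and hence $y\in\Z$.
\end{proof}

\section{The Ehrhart quasipolynomial of the fixed polytope}\label{sec:formula}

We follow the method of \cite{ASV}. Write $\be_{\sigma_a}=\sum_{i\in\sigma_a}\be_i$ and $\mathbf f_a=\be_{\sigma_a}/\ell_a$.

\begin{proof}[Proof of Theorem \ref{thm:formula}]
The fixed polytope is the image of $\Pi_w$ under averaging over $\langle\sigma\rangle$. This map sends $\be_i$ to $\mathbf f_a$ for $i\in\sigma_a$. If $W_a$ is the total weight inside $\sigma_a$, we obtain
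\[
\Pi_w^\sigma=\sum_{a<b}w(a,b)[\mathbf f_a,\mathbf f_b]+\sum_aW_a\mathbf f_a.
\]
Both $\ell_a$ and $\ell_b$ divide $w(a,b)$, so the segments have integer endpoints. For $i\in\sigma_a$ we have $2W_a/\ell_a=\sum_{r=1}^{\ell_a-1}w_{i,\sigma^r(i)}$. The terms indexed by $r$ and $\ell_a-r$ are equal, so this sum is odd exactly when $\sigma_a$ is marked. Thus $\Pi_w^\sigma$ is a lattice translate of $c+Z$, where
\[
c=\frac12\sum_{\sigma_a\text{ marked}}\be_{\sigma_a},\qquad Z=\sum_{a<b}\big[0,\,w(a,b)(\mathbf f_a-\mathbf f_b)\big].
\]

The linearly independent sets of generators of $Z$ are the forests on $[m]$. A forest whose components form the partition $\pi$ has $m-|\pi|$ edges, and it spans the space
\[
\Big\{\sum_ay_a\mathbf f_a:\ \sum_{a\in B}y_a=0\text{ for all }B\in\pi\Big\}.
\]
A point $\sum_a y_a\mathbf f_a$ is integral exactly when $y_a\in\ell_a\Z$ for all $a$. Let $d_B=\gcd(\ell_a:a\in B)$. In the lattice of integer vectors $(y_a)_{a\in B}$ with sum zero, these divisibility conditions define a sublattice of index $\prod_{a\in B}\ell_a/d_B$. A tree $T$ on $B$ generates a sublattice of index $\prod_{\{a,b\}\in T}w(a,b)$. So the volumes of the forests inducing $\pi$ add up to $v_\pi$.

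Finally, the translate of the above space by $tc$ meets $\Z^n$ if and only if, for each block $B$, the number $d_B$ divides $\frac t2\sum\ell_a$, summed over the marked cycles in $B$. This says that $t\sum\ell_a/d_B$ is even. The quotient $\ell_a/d_B$ is odd exactly when $\ell_a$ has the smallest $2$-valuation in $B$. So the condition always holds for even $t$, and it is compatibility for odd $t$. Proposition \ref{prop:zono} finishes the proof.
\end{proof}

\section{The equivariant \texorpdfstring{$H^*$}{H*}-series of a weighted permutahedron}\label{sec:series}

\subsection{Polynomiality of \texorpdfstring{$H^*[z]$}{H*[z]}}

\begin{proposition}\label{prop:poly}
If $H^*[z]$ is a polynomial, then $(*)$ holds.
\end{proposition}

\begin{proof}
Suppose that $\sigma\in G$ interchanges an odd pair and fixes two indices. That pair is a marked cycle $\sigma_a$, so the partition $\{\{a\},[m]\setminus\{a\}\}$ is incompatible.

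By Theorem \ref{thm:formula}, the compatible partitions contribute no pole at $z=-1$ to the Ehrhart series of $\Pi_w^\sigma$. An incompatible partition $\pi$ contributes
\[
\frac{v_\pi}{2}\sum_{t\ge0}t^{m-|\pi|}\big(z^t+(-z)^t\big),
\]
which has a pole of order $m-|\pi|+1$ there. All $v_\pi$ are positive, so the poles of highest order do not cancel, and the Ehrhart series has a pole of order at least $m-1$.

The factor in front of the Ehrhart series in \eqref{eq:def} is $\prod_a(1-z^{\ell_a})$. Its order of vanishing at $-1$ is the number of even cycles, which is at most $m-2$. Hence $H^*[z](\sigma)$ has a pole.
\end{proof}

\subsection{Effectiveness of \texorpdfstring{$H^*[z]$}{H*[z]}}

We will find an equivariant linear system of parameters. This strategy is due to Stapledon \cite{Sta23}, and Clarke \cite{Clarke} determined exactly when it succeeds for groups of order two. For a large group, the difficulty is that a sum over $G$ may cancel at a given point. We avoid this with products of binomials for which all the surviving terms are equal.

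Let $V=(R_1\otimes\C^n)^G$. Splitting $\C^n$ into the line $\C\one$ and the hyperplane of vectors with sum zero gives $V=V_0\oplus V_1$. The rank of $V$ at any point is the sum of the ranks of $V_0$ and $V_1$.

\begin{lemma}\label{lem:rank}
Assume $(*)$, and let $p\in X$ have $k$ blocks. Then $V$ has rank at least $k$ at $p$, or else $n$ is odd and $V_1$ has rank at least $k-1$ at $p$.
\end{lemma}

\begin{proof}
Let $p\in T_F$ be represented by $x$. Split $\mathcal E_F$ into the set $C$ of pairs with $x_i\neq x_j$ and the set $C'$ of pairs with $x_i=x_j$. The polynomial
\[
\varphi=m_F\,\Delta_C\prod_{\{i,j\}\in C'}(x_i+x_j)
\]
is supported on $\Pi_F$ and is non-zero at $p$. Let $K$ be the stabilizer of $C$ in $G_F$. It acts on $\varphi$ by a character $\chi:K\to\{\pm1\}$.

If $g\in G\setminus K$, then $g\varphi$ vanishes at $p$. For $g\notin G_F$ this is Lemma \ref{lem:face}. For $g\in G_F\setminus K$, the set $gC$ meets $C'$, so $g\Delta_C$ has a factor that vanishes at $x$.

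Now let $y\in\C^n$ satisfy $gy=\chi(g)y$ for all $g\in K$. Then
\[
\theta=\sum_{g\in G}g\varphi\otimes gy\in V\qquad\text{has the value}\qquad\theta(p)=|K|\,\varphi(p)\,y.
\]
So the rank of $V$ at $p$ is at least the dimension of the space of such vectors $y$.

Call an orbit of $K$ on $[n]$ \emph{exceptional} if $\chi$ is non-trivial on the stabilizer $K_i$ of one, and hence each, of its points $i$. Every other orbit supports a non-zero vector of the required kind, namely $\sum_{g\in K}\chi(g)\be_{g(i)}$. There are at least $k$ orbits, since $K$ preserves the blocks. If none is exceptional, we are done.

Suppose that there are $e\geq1$ exceptional orbits. If $\chi(g)=-1$, then by Lemma \ref{lem:sign} a power of $g$ interchanges an odd pair. By $(*)$, that power fixes at most one index, and so does $g$. Counting the pairs $(g,i)$ with $\chi(g)=-1$ and $g(i)=i$ in two ways gives
\[
\frac{|K|}2\ \ge\sum_{O\text{ exceptional}}\ \sum_{i\in O}\frac{|K_i|}{2}\ =\ e\,\frac{|K|}2.
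\]
Thus $e=1$, and we have at least $k-1$ independent vectors $y$. Their coordinate sums are zero because $\chi\ne1$, so the corresponding $\theta$ lie in $V_1$.

Finally, choose $g$ with $\chi(g)=-1$ that fixes an index. After passing to an odd power, we may assume that its order is a power of $2$. It then has exactly one fixed point, and its other cycles are even. So $n$ is odd.
\end{proof}

\begin{proposition}\label{prop:eff}
If $(*)$ holds, then $R$ has an equivariant linear system of parameters, and $H^*[z]$ is effective.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:lsop} and Lemma \ref{lem:generic}, it is enough to find in each irreducible closed $Y\subseteq X$ a point where the rank of $V$ exceeds $s=\dim Y$. Lemma \ref{lem:deep} gives a point $p\in Y$ with $k\ge k(Y)+s$ blocks. By Lemma \ref{lem:rank}, the point $p$ works unless $k(Y)=1$, $n$ is odd, and $V_1$ has rank at least $s$ at $p$.

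In that remaining case, $V_1$ has rank at least $s$ on a dense open subset of $Y$. Since $k(Y)=1$, this subset contains a point $p'$ of the open torus. Let $u$ be the lattice point of Lemma \ref{lem:fixedpoint}. The element $x^u\otimes\one\in V_0$ is non-zero at $p'$, so $V$ has rank at least $s+1$ there.
\end{proof}

\subsection{\texorpdfstring{$G$}{G}-invariant non-degenerate hypersurfaces}

To obtain a hypersurface, we need to control derivatives as well as values. We first work in a single block.

For a set $B$ of size $b$, let $A_B$ be the space of polynomials supported on $\sum_{\{i,j\}\subseteq B}[\be_i,\be_j]$. This polytope is a permutahedron. By Rado's inequalities \cite{Rado}, it consists of the $u\in\R^B$ with coordinate sum $\binom b2$ such that
\[
\sum_{i\in I}\Big(u_i-\frac{b-1}2\Big)\le\frac{|I|(b-|I|)}2\qquad\text{for all }I\subseteq B.
\]
Let $\varepsilon_r$ be the $r$-th elementary symmetric polynomial in the variables indexed by $B$.

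\begin{lemma}\label{lem:columns}
If $0\le s\le b/2$ and $h\geq0$ are integers with $sr+hb=\binom b2$, then $\varepsilon_r^{\,s}\varepsilon_b^{\,h}\in A_B$.
\end{lemma}

\begin{proof}
Each exponent is $h\one$ plus a sum of $s$ zero-one vectors $v$ with $r$ ones. For $|I|=j$, each such $v$ satisfies
\[
\sum_{i\in I}\Big(v_i-\frac rb\Big)\le\min(j,r)-\frac{jr}b\le\frac{j(b-j)}b.
\]
Adding these $s$ inequalities gives the required one.
\end{proof}

\begin{lemma}\label{lem:block}
Let a finite group $\Gamma$ act on a set $B$ of even size $b$, with all point stabilizers of odd order. Let $x\in(\C^*)^B$.
\begin{enumerate}[(a)]
\item There is $\varphi\in A_B$ with $\varphi(x)\neq0$ on which $\Gamma$ acts trivially or by the sign character $\sgn_B$ of its action on $B$.
\item For each character $\eta:\Gamma\to\{\pm1\}$, there is $\psi\in A_B$ with $D\psi(x)\ne0$ on which $\Gamma$ acts by $\eta$.
\end{enumerate}
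\end{lemma}

\begin{proof}
(a) Let $2^a$ be the largest power of $2$ dividing $b$. We consider two cases.

\smallskip\noindent\emph{Case 1: $\varepsilon_r(x)\ne0$ for some $0<r<b$ not divisible by $2^a$.}
Write $r=2^cr'$ with $r'$ odd and $c<a$. Take $s=b/2^{c+1}$ and $h=(b-1-r')/2$. These are non-negative integers with $sr+hb=\binom b2$. By Lemma \ref{lem:columns}, the symmetric polynomial $\varphi=\varepsilon_r^{\,s}\varepsilon_b^{\,h}$ works.

\smallskip\noindent\emph{Case 2: there is no such $r$.}
Then $\prod_{i\in B}(y-x_i)$ is a polynomial in $y^{2^a}$. Partition $B$ into \emph{classes} according to the value of $x_i$. Multiplication by the $2^a$-th roots of unity permutes the values freely and preserves their multiplicities. So the number of classes of each size is divisible by $2^a$. In particular, the number $N_0$ of indices in classes of even size is divisible by $2^{a+1}$.

Let $C$ be the set of pairs joining different classes, and $C'$ the set of pairs inside a class. Let $K\le\Gamma$ be the stabilizer of $C$. The polynomial
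\[
\varphi_0=\Delta_C\prod_{\{i,j\}\in C'}(x_i+x_j)\in A_B
\]
is non-zero at $x$, and $g\varphi_0$ vanishes at $x$ for $g\notin K$. We claim that $K$ acts on $\varphi_0$ by $\sgn_B$. Granting this, $\varphi=\sum_{g\in\Gamma}\sgn_B(g)\,g\varphi_0$ has the value $|K|\varphi_0(x)\neq0$, as required.

The product $\Delta_C\Delta_{C'}$ is the Vandermonde determinant, so the claim says that $K$ fixes $\Delta_{C'}$. Since $K$ acts on it by signs, it is enough to check this for $g\in K$ whose order $q\geq2$ is a power of $2$. The group $\langle g\rangle$ acts freely on $B$, so $q$ divides $2^a$. The only power of $g$ that interchanges a pair is $\iota=g^{q/2}$. Let $N$ be the number of indices in classes preserved by $\iota$. Then $C'$ contains $N/2$ pairs $\{i,\iota(i)\}$, and they form $N/q$ orbits. By Lemma \ref{lem:sign},
\[
g\Delta_{C'}=(-1)^{N/q}\Delta_{C'}.
\]
A class preserved by $\iota$ has even size, so $N_0-N$ counts the indices in the even classes that $\iota$ moves. These classes fall into $\langle g\rangle$-orbits of length $q$, so $2q$ divides $N_0-N$. It also divides $N_0$. Therefore $N/q$ is even, which proves the claim.

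\smallskip
(b) Fix $i\in B$ and set
\[
\psi=\varepsilon_b^{\,b/2-1}\sum_{g\in\Gamma}\eta(g)\,x_{g(i)}^{\,b/2}.
\]
Its monomials occur in $\varepsilon_1^{\,b/2}\varepsilon_b^{\,b/2-1}$, so $\psi\in A_B$ by Lemma \ref{lem:columns}. The stabilizer of $i$ has odd order, so $\eta$ is trivial on it and $\psi\neq0$. Clearly $\Gamma$ acts on $\psi$ by $\eta$. The vectors $\frac b2\be_j+(\frac b2-1)\one$ for $j\in B$ are linearly independent, and $D\psi(x)$ is a non-trivial linear combination of them. So it is not zero.
\end{proof}

When all weights are odd, $(*)$ says that every involution in $G$ fixes at most one index. Indeed, every involution interchanges a pair. Conversely, an element that interchanges a pair has even order, and the involution among its powers fixes everything that it fixes.

\begin{proposition}\label{prop:smooth}
If all weights have the same parity and $(*)$ holds, then a general $f\in R_1^G$ is non-degenerate.
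\end{proposition}

\begin{proof}
Let $U\subseteq X$ be the set of common zeros of $R_1^G$. Apply Bertini's theorem to each smooth variety $T_F\setminus U$. It shows that for general $f\in R_1^G$, the vector $Df$ has no zero outside $U$.

If all weights are even, then $m_F\in R_1$. By Lemma \ref{lem:face}, the invariant $\sum_{g\in G}g\,m_F$ has no zero on $T_F$. So $U$ is empty and we are done.

Now let all weights be odd. We apply Lemma \ref{lem:generic} to $U$ and the map $f\mapsto Df$ on $R_1^G$. Let $p\in U\cap T_F$ be represented by $x$. An involution in $G_F$ fixes an even number of indices in each block of even size, hence none. So Lemma \ref{lem:block} applies to the action of $G_F$ on every even block.

For each block $B$, choose $\varphi_B\in A_B$ that is non-zero at $x$ and on which $G_F$ acts by a character $\chi_B:G_F\to\{\pm1\}$. For even blocks we use Lemma \ref{lem:block}(a). For odd blocks we take the invariant monomial $\prod_{i\in B}x_i^{(|B|-1)/2}$. Put $\chi=\prod_B\chi_B$.

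If $\chi$ were trivial, the sum of the $G$-translates of $m_F\prod_B\varphi_B$ would be non-zero at $p$, by Lemma \ref{lem:face}. This is impossible since $p\in U$. So $\chi$ is non-trivial, and $G_F$ contains an involution. That involution fixes an index in every odd block. Hence $F$ has at most one odd block, and it has one exactly when $n$ is odd.

For each even block $B$, let $\psi_B$ be given by Lemma \ref{lem:block}(b) with $\eta=\chi\chi_B$. The polynomial
\[
h_B=m_F\,\psi_B\prod_{B'\ne B}\varphi_{B'}
\]
is $G_F$-invariant and supported on $\Pi_F$. So $f_B=\sum_{g\in G}g\,h_B$ lies in $R_1^G$ and satisfies $(f_B)_F=|G_F|\,h_B$. It vanishes at $p\in U$, which forces $\psi_B(x)=0$. By the product rule, $Df_B(p)$ is a non-zero multiple of $D\psi_B(x)$. This is a non-zero vector supported on the coordinates in $B$. Vectors coming from different blocks are independent, so the rank at $p$ is at least the number of even blocks.

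Let $Y\subseteq U$ be irreducible and closed. By Lemma \ref{lem:deep} it contains a point with $k\geq k(Y)+\dim Y$ blocks. If $n$ is even, the rank there is at least $k>\dim Y$. If $n$ is odd, then $U$ misses the open torus by Lemma \ref{lem:fixedpoint}. So $k(Y)\ge2$, and the rank is at least $k-1>\dim Y$. By Lemma \ref{lem:generic}, for general $f$ the vector $Df$ has no zero on $U$ either.
\end{proof}

\subsection{Stapledon's conjecture}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:main}]
Proposition \ref{prop:poly} shows that (iii) implies $(*)$, and Proposition \ref{prop:eff} shows that $(*)$ implies (ii). When the weights have the same parity, Proposition \ref{prop:smooth} shows that $(*)$ implies (i). Stapledon's implications (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii) complete the proof of the theorem. The corollary is the case of unit weights, with $(*)$ reformulated as before Proposition \ref{prop:smooth}.
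\end{proof}

\section{Beyond coordinate permutations}\label{sec:counter}

\subsection{A zonotope whose \texorpdfstring{$H^*$}{H*}-series is polynomial but not effective}

\begin{proof}[Proof of Theorem \ref{thm:counter}(a)]
Let $Q=\Pi_3-2\cdot\one$ be the hexagon with vertices $\be_i-\be_j$ in $\R^3$, and let
\[
P=Q\times[\be_1,\be_2]^3\subset\R^3\times(\R^2)^3.
\]
This is a lattice translate of the face of $\Pi_9$ with blocks $123,45,67,89$. Let $(\tau,\sigma)\in S_3\times S_3$ act on $\R^3$ by $\sgn(\tau)\tau$. On $(\R^2)^3$, let it permute the three factors by $\sigma$ and, if $\tau$ is odd, also exchange the two coordinates in every factor. This is a linear action on $\Z^9$ that preserves $P$.

The number of fixed lattice points and the determinant in \eqref{eq:def} are both products of a contribution from the hexagon and one from the cube. Let $\delta_t$ be $1$ for even $t$ and $0$ for odd $t$. The table lists the contributions as pairs (count; determinant).
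\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
\tau\text{ or }\sigma&\text{hexagon (by }\tau)&\text{cube (by }\sigma),\ \tau\text{ even}&\text{cube (by }\sigma),\ \tau\text{ odd}\\\hline
\mathrm{id}&3t^2+3t+1;\ (1-z)^2&(t+1)^3;\ (1-z)^3&\delta_t;\ (1+z)^3\\
(12)&2t+1;\ 1-z^2&(t+1)^2;\ (1-z)(1-z^2)&(t+1)\delta_t;\ (1+z)(1-z^2)\\
(123)&1;\ 1+z+z^2&t+1;\ 1-z^3&\delta_t;\ 1+z^3
\end{array}
\]
For instance, $-(12)$ fixes the points $(a,-a,0)$ of $tQ$ with $|a|\le t$. If we identify the dilated cube with $[0,t]^3$, then for odd $\tau$ the action is $v\mapsto t\one-\sigma v$. Every odd cycle of $\sigma$ then forces its coordinates to equal $t/2$.

Substituting in \eqref{eq:def} gives the values on all nine conjugacy classes.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{cc|c|l}
\tau&\sigma&\text{class size}&H^*[z](\tau,\sigma)\\\hline
\mathrm{id}&\mathrm{id}&1&1+50z+192z^2+110z^3+7z^4\\
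\mathrm{id}&(12)&3&1+24z+64z^2+48z^3+7z^4\\
\mathrm{id}&(123)&2&1+11z+18z^2+17z^3+7z^4\\\hline
(12)&\mathrm{id}&3&1+2z+4z^2+6z^3+3z^4\\
(12)&(12)&9&1+12z^2+3z^4\\
(12)&(123)&6&1-z+4z^2-3z^3+3z^4\\\hline
(123)&\mathrm{id}&2&1+5z+6z^2+5z^3+z^4\\
(123)&(12)&6&1+3z+4z^2+3z^3+z^4\\
(123)&(123)&4&1+2z+3z^2+2z^3+z^4
\end{array}
\]
So $H^*[z]$ is a polynomial. The multiplicity in $H_2^*$ of the character $(\tau,\sigma)\mapsto\sgn(\sigma)$ is
\[
\frac{(192-3\cdot64+2\cdot18)+3(4-3\cdot12+2\cdot4)+2(6-3\cdot4+2\cdot3)}{36}=\frac{36-72+0}{36}=-1.\qedhere
\]
\end{proof}

\subsection{A symmetry of \texorpdfstring{$\Pi_5$}{the permutahedron} with no non-degenerate hypersurface}

\begin{proof}[Proof of Theorem \ref{thm:counter}(b)]
Let $P=\Pi_5-3\cdot\one$, whose vertices are the permutations of $(2,1,0,-1,-2)$. Let $G$ be generated by $\gamma=-\sigma$, where $\sigma=(1234)$.

Theorem \ref{thm:formula} gives $L_P(t)=125t^4+110t^3+45t^2+10t+1$. For $\gamma^2=(13)(24)$ it gives $5t^2+4t+1$ for even $t$ and $5t^2+2t$ for odd $t$. The points of $tP$ fixed by $\gamma^{\pm1}$ are $(a,-a,a,-a,0)$ with $|a|\le3t/2$, and $\det(I-z\rho(\gamma^{\pm1}))=1-z^4$. Therefore
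\begin{align*}
H^*[z](\mathrm{id})&=1+286z+1636z^2+1026z^3+51z^4,\\
H^*[z](\gamma^2)&=1+6z+20z^2+10z^3+3z^4,\\
H^*[z](\gamma^{\pm1})&=1+2z+4z^2+2z^3+3z^4.
\end{align*}
In each positive degree, the value at the identity is at least the sum of the absolute values at the other three elements. So all multiplicities are non-negative, and (ii) holds.

The face with blocks $13,5,24$ is a square whose only lattice points are its vertices. The element $\gamma$ permutes them cyclically:
\[
(2,-2,1,-1,0)\mapsto(1,-2,2,-1,0)\mapsto(1,-1,2,-2,0)\mapsto(2,-1,1,-2,0).
\]
So any invariant polynomial restricts on this face to a scalar multiple of a Laurent monomial times $(x_1+x_3)(x_2+x_4)$. This vanishes together with its gradient when $x_3=-x_1$ and $x_4=-x_2$. Hence (i) fails.
\end{proof}

\subsection{Remaining questions}

Our arguments leave three cases undecided.
\begin{enumerate}[1.]
\item Does $(*)$ imply (i) when the weights have mixed parity?
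\item Does (iii) imply (ii) when some weights are zero, that is, for all graphic zonotopes under graph automorphisms? The polytope of Theorem \ref{thm:counter}(a) is graphic, but its group does not act by graph automorphisms.
\item Does (iii) imply (ii) for $\Pi_n$ under the subgroups of $S_n\times\{\pm1\}$ that are not contained in $S_n$? Here $-1$ is the central symmetry.
\end{enumerate}

\end{document}
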